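\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathcal T}
\newcommand{\PS}{\mathcal P}
\newcommand{\cH}{\check H}
\newcommand{\fl}{\operatorname{fl}}

\title{\bf\Large The level surfaces of rough Gaussian random fields with three parameters are Pontryagin spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the level sets of a class of non-differentiable Gaussian random fields with three parameters. The class contains L\'evy's Brownian motion, fractional Brownian motion of every index, and the solution of the stochastic heat equation in spatial dimension $2$ with Riesz noise. We prove that at a fixed level, almost surely, each compact connected component is either a single point or homeomorphic to the Pontryagin sphere. The topological type of these random iso-surfaces is therefore deterministic and does not depend on the roughness of the field. The proof combines a multiscale argument, which shows that handles are dense in every non-trivial component, with a cohomological characterization of the Pontryagin sphere that we establish here.
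\end{abstract}

\section{Introduction}

Let $u=\{u(x),\,x\in\R^3\}$ be a fractional Brownian motion of index $H\in\,]0,1[$, that is, a continuous centered Gaussian field with $u(0)=0$ and
\begin{equation}\label{fbm}
\mathrm E\big[(u(x)-u(y))^2\big]=|x-y|^{2H}.
\end{equation}
The case $H=1/2$ is L\'evy's Brownian motion. Fix a level $\ell\in\R$. The connected components of $\{u=\ell\}$ are called {\em contours}, and a contour is {\em non-trivial} if it has more than one point. The components of $\{u>\ell\}$ and of $\{u<\ell\}$ are the positive and negative {\em bubbles}.

Mandelbrot \cite{Man} proposed these level sets as a model for the iso-surfaces of a scalar in turbulence. Their Hausdorff dimension is $3-H$; see \cite{Adl}. The study of their topology goes back to Kendall \cite{Ken}. He showed that the contours of L\'evy's Brownian motion are bounded, and that the union of the non-trivial contours has Lebesgue measure zero. With two parameters, Dalang and Mountford proved that a Jordan arc in a level set of the Brownian sheet is nowhere differentiable \cite{DM96}, and they constructed Jordan curves in the level sets of additive Brownian motion \cite{DM01}; see also \cite{DM17}. For smooth Gaussian fields on $\R^3$, the compact contours are closed surfaces of random genus, whose distribution is studied in \cite{SW}.

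These results do not say what a non-trivial contour of a rough field on $\R^3$ is as a topological space. Our aim is to answer this question.

The answer is the following space. Start from $\Sigma_0=\Sp^2$. Given the closed oriented surface $\Sigma_n$, triangulate it, and obtain $\Sigma_{n+1}$ by replacing a disc inside each triangle with a one-holed torus. Collapsing a figure-eight spine of each torus gives a map $\Sigma_{n+1}\to\Sigma_n$ of degree one with connected fibers. The triangulations are taken so fine that, for each $m$, the images in $\Sigma_m$ of the triangles of $\Sigma_n$ have mesh tending to $0$. The inverse limit $\PS$ is the {\em Pontryagin sphere}. It is a homogeneous two-dimensional continuum that does not depend on the choices made, and no non-empty open subset of it is planar; see \cite{Jak,DT,Swi}. It is known mainly as a boundary of groups \cite{Fis,BL}.

We work with a continuous centered Gaussian field $u$ on an open set $\T\subset\R^3$, with Cameron--Martin space $\mathscr H$. Fix $H_1,H_2,H_3\in\,]0,1[$. For integers $k\geq0$, $z\in\R^3$ and functions $\phi$ on $\R^3$, set
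\[
\rho(\xi)=\max_j|\xi_j|^{H_j},\qquad A_k=\operatorname{diag}\big(2^{-k/H_j}\big)_{j=1,2,3},\qquad \phi_{k,z}(x)=2^{-k}\phi\big(A_k^{-1}(x-z)\big).
\]
We use two hypotheses.
\begin{enumerate}
\item[\textbf{P1}] There is a measure $F$ on $\R^3\setminus\{0\}$, with $\sup_{\lambda>0}\lambda^2F\{\rho>\lambda\}<\infty$, such that
\[
\operatorname{Var}\Big(\sum_m c_mu(x^m)\Big)\leq\int\Big|\sum_m c_me^{i\xi\cdot x^m}\Big|^2F(d\xi)
\]
for all finite families of points $x^m\in\T$ and real numbers $c_m$ with $\sum c_m=0$.
\item[\textbf{P2}] For each $\phi\in C_c^\infty(\R^3)$, there is $C_\phi<\infty$ such that $\phi_{k,z}\in\mathscr H$ and $\|\phi_{k,z}\|_{\mathscr H}\leq C_\phi$ whenever $\phi_{k,z}$ has its support in $\T$.
\end{enumerate}

\begin{theorem}\label{main}
Assume \textbf{P1} and \textbf{P2}, and fix $\ell\in\R$. Almost surely,
\begin{enumerate}
\item[(a)] every compact non-trivial contour of $u$ at level $\ell$ is homeomorphic to $\PS$;
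\item[(b)] every non-trivial contour at level $\ell$, compact or not, is locally homeomorphic to $\PS$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thfbm}
Let $u$ be the field \eqref{fbm}, with $0<H<1$, and fix $\ell\in\R$. Almost surely, each connected component of $\{x\in\R^3:u(x)=\ell\}$ is a point or is homeomorphic to $\PS$. The components of the second kind form a countably infinite family.
\end{theorem}

\begin{remark}\label{examples}
(a) Hypotheses \textbf{P1} and \textbf{P2} hold for the following fields (see Lemma \ref{A2}):
\begin{enumerate}
\item[(i)] fractional Brownian motion on $\T=\R^3\setminus\{0\}$;
\item[(ii)] stationary fields with spectral density comparable to $(1+|\xi|)^{-2H-3}$, $0<H<1$, such as the Mat\'ern fields;
\item[(iii)] the solution of $\partial_tu=\Delta u+\dot W$, $u(0,\cdot)=0$, on $\T=\,]0,\infty[\,\times\R^2$, where $\dot W$ is white in time with spatial covariance $|x-y|^{-\gamma}$, $0<\gamma<2$.
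\end{enumerate}
(b) The null set depends on $\ell$. The three-parameter Brownian sheet is not covered by our hypotheses, and we do not determine the topological type of its contours.
\end{remark}

To prove Theorem \ref{main}, we need to recognize $\PS$ from properties that can be checked on a sample path. A {\em domain} is a non-empty connected open set. We write $\cH^*$ and $\cH^*_c$ for integral \v Cech cohomology and its version with compact supports.

\begin{theorem}\label{char}
A compact, connected and locally connected metric space $X$ is homeomorphic to $\PS$ if and only if the following two conditions hold for every domain $W\subset X$.
\begin{enumerate}
\item[\textbf{T1}] The natural map $\cH^2_c(W)\to\cH^2(X)$ is an isomorphism, and $\cH^2(X)\cong\Z$.
\item[\textbf{T2}] Some continuous map $X\to\Sp^1$ has no continuous logarithm on $W$.
\end{enumerate}
\end{theorem}

Condition \textbf{T1} is Poincar\'e duality in the top degree, and \textbf{T2} says that every open set contains a handle. The descriptions of $\PS$ in \cite{Jak,DT,Swi} assume that approximating surfaces, or a decomposition into surface pieces, are given. Beeker and Lazarovich \cite{BL} recognize $\PS$ among group boundaries, starting from a given family of separating circles that cross transversally. A contour comes with neither structure. The main topological task here is therefore to construct separating arcs and circles from \textbf{T1} and \textbf{T2} alone (Proposition \ref{arcs}). We then match finer and finer partitions of two spaces, as Whyburn \cite{Why} and Anderson \cite{And} did for the Sierpi\'nski and Menger curves.

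On the probabilistic side, we first show that a compact non-trivial contour is the common boundary of two uniformly locally connected domains, which gives \textbf{T1} (Proposition \ref{sides}). By a theorem of Wilder \cite{Wil30}, such a set is a closed surface when its first Betti number is finite. The main probabilistic task is to show that, on the contrary, handles are dense in every non-trivial contour (Proposition \ref{link}). By Kendall's result, these contours consist of exceptional points, so a zero-one law at a fixed point does not help. Instead, we find good scales near all points at once, in the spirit of Talagrand \cite{Tal}. At a good scale we insert two linked loops at bounded cost, as in Kesten's pattern theorem \cite{Kes}.

Section \ref{s3} verifies \textbf{T1} and \textbf{T2} for contours. Section \ref{s4}, which is deterministic, proves Theorem \ref{char}. Theorems \ref{main} and \ref{thfbm} follow in Section \ref{s5}.

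\section{Elements of Gaussian analysis and of topology}

We write $f=u-\ell$ and fix $\beta\in\,]0,\min_jH_j[$. By Lemma \ref{A1}, $f$ is locally $\beta$-H\"older continuous. The elements of $\mathscr H$ are the functions $h=\mathrm E[Yu(\cdot)]$, where $Y$ is in the closed linear span of $u$, and $\|h\|_{\mathscr H}=\|Y\|_{L^2}$. The law of $f+h$ has density $\exp(Y-\|h\|_{\mathscr H}^2/2)$ with respect to that of $f$; see \cite{Bog}. By \textbf{P2}, $C_c^\infty(\T)\subset\mathscr H$.

For $x\in\T$, $G\subset\T$, a non-empty compact set $\Sigma\subset\T$ and $w\in C(\T)$, define
\[
M(x,G,\Sigma;w)=\sup\big\{w(y):y\in\Sigma\text{ is joined to $x$ by a path in }G\cap\{w>0\}\big\},
\]
with $\sup\emptyset=-\infty$. This is lower semicontinuous in $w$, hence measurable.

\begin{lemma}\label{tri}
For $i=1,\dots,n$, let $M_i=M(x,G_i,\Sigma_i;f)$. Let $h_i\in\mathscr H$ be non-negative, with $h_i\geq b_i>0$ on $\Sigma_i$ and $h_j=0$ on $G_i\cup\Sigma_i$ for $j>i$. Then for $\epsilon>0$,
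\[
\mathrm P\{0<M_i\leq\epsilon b_i,\ i=1,\dots,n\}\leq\epsilon^n\prod_{i=1}^n\|h_i\|_{\mathscr H}.
\]
\end{lemma}

\begin{proof}
The $h_i$ are linearly independent. Hence $f=\sum\zeta_ih_i+\tilde f$, where $\zeta$ is a Gaussian vector independent of $\tilde f$, whose covariance is the inverse of the Gram matrix of the $h_i$. By Hadamard's inequality, the density of $\zeta$ is at most $\prod\|h_i\|_{\mathscr H}$.

Fix $\tilde f$. Then $M_i$ depends only on $\zeta_1,\dots,\zeta_i$. If $M_i>0$, then increasing $\zeta_i$ by $\theta$ increases $M_i$ by at least $\theta b_i$. So for given $\zeta_1,\dots,\zeta_{i-1}$, the $i$-th condition confines $\zeta_i$ to a set of diameter at most $\epsilon$. Integrate successively over $\zeta_n,\dots,\zeta_1$.
\end{proof}

We next list the classical facts from topology that we use; see \cite{Nad,Wil,Spa}. A {\em continuum} is a compact connected metric space, and a {\em Peano continuum} is a locally connected one. We say that a set $C$ is {\em locally connected at a point $e$}, which need not belong to $C$, if each neighborhood $N$ of $e$ contains a neighborhood $N'$ such that $C\cap N'$ lies in one component of $C\cap N$.

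\begin{enumerate}
\item[(F1)] A connected, locally connected and locally compact metric space is arcwise connected. In a Peano continuum, each point has arbitrarily small neighborhoods that are Peano continua, and each compact subset of a domain $W$ lies in a domain $W_0\Subset W$.
\item[(F2)] In a connected locally compact metric space, each component of a proper compact subset meets the boundary of that subset. A compact component of a locally compact metric space has arbitrarily small compact open neighborhoods. A continuum has no partition into countably many, and at least two, non-empty closed sets (Sierpi\'nski).
\item[(F3)] In an open ball or disc, if neither of two disjoint closed sets separates two given points, then their union does not; and a closed set that separates two points has a component that does. In $\Sp^3=\R^3\cup\{\infty\}$, each component of the complement of a continuum has a connected boundary.
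\item[(F4)] For compact $K$, $\cH^1(K)$ is the group of homotopy classes of maps $K\to\Sp^1$. If $C$ is closed in a locally compact space $W$, there is a natural exact sequence
\begin{equation}\label{les}
\cH^1_c(W)\to\cH^1_c(C)\xrightarrow{\ \delta\ }\cH^2_c(W\setminus C)\to\cH^2_c(W).
\end{equation}
If $C$ is closed in an open set $G\subset\Sp^3$, then $\cH^2_c(C)\cong H_1(G,G\setminus C)$ (singular homology), naturally under open inclusions.
\end{enumerate}

\section{The two sides and the handles of a contour}\label{s3}

Throughout this section, \textbf{P1} and \textbf{P2} are in force.

\subsection{Estimates on bubbles}

A {\em window} is an open ball with closure in $\T$, or the non-empty intersection of such a ball with a plane.

\begin{prop}\label{bub}
Fix a window $D$. Almost surely, for $w=f$ and for $w=-f$:
\begin{enumerate}
\item[(a)] for each $\delta>0$, only finitely many components of $D\cap\{w>0\}$ have diameter greater than $\delta$;
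\item[(b)] no point of $D$ is in the closures of two components of $D\cap\{w>0\}$;
\item[(c)] each point of a non-trivial continuum in $D\cap\{f=0\}$ is in the closure of some component of $D\cap\{w>0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry, we may take $w=f$.

(a) We may assume $\delta<\operatorname{dist}(D,\partial\T)$. Fix an integer $n>6/\beta$ and let $r_i=i\delta/(3n)$. Choose smooth functions $\phi_i\geq0$, supported in $\{r_{i-1}<|y|<\delta/2\}$ and equal to $1$ on $\{|y|=r_i\}$. For $x\in D$, apply Lemma \ref{tri} with $h_i=\phi_i(\cdot-x)$, $G_i=D\cap\bar B(x,r_i)$ and $\Sigma_i=\partial B(x,r_i)$. Call the supremum of $f$ over a component its height. By \textbf{P2}, uniformly in $x$,
\[
\mathrm P\{x\text{ lies in a component of diameter}>\delta\text{ and height}\leq\epsilon\}\leq C\epsilon^n.
\]
Take $\epsilon=2^{-m}$, and let $x$ range over a $2^{-2m/\beta}$-net of $D$ with at most $C2^{6m/\beta}$ points. By the Borel--Cantelli lemma, none of these events occurs for large $m$.

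A component with height in $]2^{-m-1},2^{-m}]$ contains a set $D\cap B(y,c2^{-m/\beta})$, where $y\in D$ and $c$ depends only on the H\"older constant of $f$. For large $m$, it therefore contains a point of the net. Hence the heights of the components of diameter greater than $\delta$ are bounded below. Each of them then contains a set $D\cap B(y,r)$ with $y\in D$ and a common $r>0$, so they are finite in number.

(b), (c) For rational balls $N,N'$ that meet $D$, let $m(f)=\sup_\gamma\min_\gamma f$, where $\gamma$ runs over the paths in $D$ from $N$ to $N'$. If $h\in C_c^\infty(\T)$ equals $1$ on $D$, then $m(f+\theta h)=m(f)+\theta$. So the law of $m(f)$ is equivalent to all its translates and has no atom. If a connected subset of $D\cap\{f\geq0\}$ meets $N$ and $N'$, then $m(f)\geq0$, and so a.s.\ $m(f)>0$. Thus a.s., whenever a connected subset of $D\cap\{f\geq0\}$ meets two open sets, so does a path in $D\cap\{f>0\}$.

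Applying this to the union of two components and a common limit point gives (b). If $z\neq z'$ lie in a continuum in $D\cap\{f=0\}$, it shows that components of diameter at least $|z-z'|/2$ come arbitrarily close to $z$. Now (c) follows from (a).
\end{proof}

From now on, we work on the event where Proposition \ref{bub} holds for all rational balls with closure in $\T$. Covering a compact subset of $\T$ by finitely many such balls, we see that
\begin{equation}\label{fin}
\text{a compact subset of $\T$ meets only finitely many bubbles of diameter}>\delta.
\end{equation}

\subsection{Verification of T1}

\begin{prop}\label{sides}
Let $S$ be a compact non-trivial contour.
\begin{enumerate}
\item[(a)] Exactly one positive bubble $U_0$ and one negative bubble $V_0$ have closures that meet $S$, and $S\subset\bar U_0\cap\bar V_0$.
\item[(b)] $\Sp^3\setminus S$ has exactly two components, $U\supset U_0$ and $V\supset V_0$. Both are locally connected at each point of $S$.
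\item[(c)] $S$ is a Peano continuum and satisfies \textbf{T1}.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $z\in S$, and let $B\ni z$ be a rational ball with closure in $\T$. By (F2) and Proposition \ref{bub}(b), (c), exactly one component $U_B$ of $B\cap\{f>0\}$ has $z$ in its closure.

Let $U'$ be a positive bubble with $z\in\bar U'$. Either $U'\subset B$, or every component of $U'\cap B$ accumulates on $\partial B$. In both cases, by Proposition \ref{bub}(a), only finitely many components of $U'\cap B$ come near $z$. Hence $U'\cap N\subset U_B\subset U'$ for some neighborhood $N$ of $z$. So $U'$ is unique, and it is locally connected at $z$.

The sets $S\cap\bar U'$, over the countably many positive bubbles $U'$, thus partition $S$. By Sierpi\'nski's theorem, only one of them is non-empty. The same argument applies to negative bubbles.

(b) By (F2), there are connected open neighborhoods $N_m\Subset\T$ of $S$, shrinking to $S$, such that $f\neq0$ on $\partial N_m$. For $x\in\Sp^3\setminus S$ and large $m$, let $\Sigma_m(x)$ be the boundary of the component of $x$ in $\Sp^3\setminus\bar N_m$. It is connected by (F3), so it lies in one bubble. It separates $x$ from $S$, and it lies in the component of $x$ in $\Sp^3\setminus S$.

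The set $\Sigma_m(x)$ separates a fixed ball around $x$ from $S$, so its diameter is bounded below. By \eqref{fin}, infinitely many of the $\Sigma_m(x)$ lie in the same bubble, and by (a) this bubble is $U_0$ or $V_0$. So each component of $\Sp^3\setminus S$ contains $U_0$ or $V_0$.

Suppose that $x$ is in the component $U$ containing $U_0$. For large $m$, $x$ is joined to $U_0$ outside $\bar N_m$. Since $U_0$ accumulates on $S$, it meets $\Sigma_m(x)$, and so $\Sigma_m(x)\subset U_0$. The same holds for $V$ and $V_0$, whence $U\neq V$. Moreover, for $x\in U$ near $z\in S$, the segment from $x$ to $z$ meets $\Sigma_m(x)\subset U_0$ before it meets $S$. As $U_0$ is locally connected at $z$, so is $U$. The same is true of $V$.

(c) Let $B$ be a ball centered at $z\in S$. Choose a concentric ball $B'$ such that $U\cap B'$ lies in one component of $U\cap B$, and $V\cap B'$ in one component of $V\cap B$.

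Suppose that two points of $S\cap B'$ lie in different components of $S\cap\bar B$. Then $S\cap\bar B$ is a disjoint union of compact sets $K,K'$, each containing one of these points. Near the point of $K'$, a short segment joins $U\cap B'$ to $V\cap B'$ and misses $K$. So $K$ does not separate $U\cap B'$ from $V\cap B'$ in $B$, and similarly neither does $K'$. Since $K\cup K'$ does, this contradicts (F3). Hence $S$ is locally connected.

Let $W$ be a domain of $S$, and let $G=W\cup U\cup V$, which is open in $\Sp^3$. By (F4), $\cH^2_c(W)\cong H_1(G,U\cup V)$. Since $U\cup V$ is dense, this group is generated by paths with endpoints in $U\cup V$ that lie in balls $B'$ as above, with $z\in W$ and $B\subset G$. Such a path is null-homologous if its endpoints are on the same side of $S$. All paths in $B'$ from $U$ to $V$ have the same class. This class is locally constant in $z$, hence constant on $W$. The boundary map sends it to a generator of $\tilde H_0(U\cup V)\cong\Z$. Thus the group is infinite cyclic. Comparing with the case $W=S$ gives \textbf{T1}.
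\end{proof}

Note that $S=\bar U_0\cap\bar V_0$. By \eqref{fin}, a compact subset of $\T$ therefore meets only finitely many compact contours of diameter greater than $\delta$.

\subsection{Verification of T2}

A {\em link} is a pair $(\lambda,\mu)$ of disjoint ellipses such that $\mu$ meets the flat disc bounded by $\lambda$ at exactly one point, transversally.

For $j\in\{1,2,3\}$, let $\mathscr F_t=\sigma(u(x):x\in\T,\ x_j\leq t)$, completed with the null sets. The spaces $L^2(\mathscr F_t)$ increase inside a separable Hilbert space. Hence $\mathscr F_{t+}=\mathscr F_t$ for all but countably many $t$. We fix a countable dense set $\mathbb D\subset\R$ on which this holds for all three values of $j$.

\begin{prop}\label{link}
Let $B$ be an open ball with closure in $\T$. Let $t\in\mathbb D$, $D=B\cap\{x_j=t\}$ and $p,q\in D$. Almost surely, the following holds. If the component of $p$ in $D\cap\{f>0\}$ and the component of $q$ in $D\cap\{f<0\}$ have a common limit point in $D$, then $B$ contains a link $(\lambda,\mu)$ with $\lambda$ in the bubble of $p$ and $\mu$ in the bubble of $q$.
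\end{prop}

\begin{proof}
Fix a closed disc $K\subset D$. It suffices to work on the event $\mathcal A$ that there is a common limit point in $K$. Write $u=v+\tilde u$, where $v=\mathrm E[u\mid\mathscr F_t]$. Both $v$ and $\tilde u$ satisfy \textbf{P1}, and $\tilde u$ is independent of $\mathscr F_t$.

For $z\in K$ and large $k$, let $N_k(w,z)$ be the $\beta$-H\"older seminorm on $B(0,2)$ of $y\mapsto2^kw(z+A_ky)$. Let $\mathcal O_k(z)=z+A_kB(0,1)$, and set
\[
M_k^+(z)=2^kM\big(p,D\setminus\mathcal O_k(z),\partial\mathcal O_k(z);f\big),\qquad
M_k^-(z)=2^kM\big(q,D\setminus\mathcal O_k(z),\partial\mathcal O_k(z);-f\big).
\]

\textbf{Step 1: good scales.} Choose $K_n\subset K$, with at most $e^{Ln}$ points, such that the sets $\mathcal O_{2n}(z)$, $z\in K_n$, cover $K$. Let $\phi\geq0$ be smooth, supported in $B(0,2)$ and equal to $1$ on the unit sphere. Then $\phi_{k,z}=2^{-k}$ on $\partial\mathcal O_k(z)$. For $k'>k$, the function $\phi_{k',z}$ is supported in $\mathcal O_k(z)$, because $A_1B(0,2)\subset B(0,1)$.

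Lemma \ref{tri} therefore applies to any set of scales. For either sign and small $\delta$, it gives
\[
\mathrm P\big\{0<M^\pm_k(z)\leq\delta\text{ for at least $n/4$ values of }k\in\,]n,2n]\big\}\leq2^n(C_\phi\delta)^{n/4}.
\]
By Lemma \ref{A1}, for large $R$,
\[
\mathrm P\big\{N_k(v,z)>R\text{ for at least $n/4$ values of }k\in\,]n,2n]\big\}\leq e^{-cR^2n}.
\]
Fix $\delta$ and $R$ so that both bounds are at most $e^{-(L+1)n}$, and so that $\mathrm P\{N_k(\tilde u,z)\leq R\}\geq1/2$ for all large $k$ and all $z\in K$. By the Borel--Cantelli lemma, a.s.\ for large $n$, each $z\in K_n$ has a scale $k\in\,]n,2n]$ with $N_k(v,z)\leq R$ and $M_k^\pm(z)\notin\,]0,\delta]$.

On $\mathcal A$, choose $z\in K_n$ such that $\mathcal O_{2n}(z)$ contains the common limit point. For large $n$, both components cross $\partial\mathcal O_k(z)$, so $M_k^\pm(z)>0$. Hence a.s.\ on $\mathcal A$, the following $\mathscr F_t$-measurable event occurs for all large $n$:
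\[
\mathcal G_n=\big\{\exists\,z\in K_n,\ k\in\,]n,2n]:\ M_k^+(z)>\delta,\ M_k^-(z)>\delta,\ N_k(v,z)\leq R\big\}.
\]

\textbf{Step 2: inserting a link.} Let $\mathcal L_n$ be the open set of functions $w\in C(\T)$ with the following property. The set $B\cap\{x_j\leq t+2^{-n}\}$ contains a link $(\lambda,\mu)$, a path from $p$ to $\lambda$ and a path from $q$ to $\mu$, with $w>0$ on $\lambda$ and the first path, and $w<0$ on $\mu$ and the second path. We claim that for some $c_0>0$ and all large $n$,
\begin{equation}\label{cond}
\mathrm P\{f\in\mathcal L_n\mid\mathscr F_t\}\geq c_0\quad\text{on }\mathcal G_n.
\end{equation}

Fix $\eta\in\,]0,1[$ with $2R\eta^\beta\leq\delta$, and a finite $\eta/2$-net of the circle $\{|y|=1,\ y_j=0\}$. For each pair $y^+\neq y^-$ in the net, fix disjoint compact path-connected sets $\Lambda^\pm\subset B(0,2)$ as follows. The set $\Lambda^\pm$ consists of the segment from $y^\pm$ to $y^\pm+(\eta/4)e_j$ and of a subset of $\{y_j\geq\eta/4\}$, and some link has $\lambda\subset\Lambda^+$ and $\mu\subset\Lambda^-$. Fix also $\psi\in C_c^\infty(B(0,2)\cap\{y_j>0\})$ such that
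\[
\pm\psi\geq0\text{ on }\Lambda^\pm,\qquad\pm\psi>8R\text{ on }\Lambda^\pm\cap\{y_j\geq\eta/4\}.
\]
There are finitely many of these functions $\psi$. Let $C_0$ be the largest of their constants in \textbf{P2}.

On $\mathcal G_n$, choose $(z,k)$ as in its definition and set $w(y)=2^kf(z+A_ky)$. The circle contains two points at which $w>\delta$ and $w<-\delta$, and which correspond to points of the components of $p$ and of $q$. Choose $y^+$ and $y^-$ in the net within distance $\eta/2$ of such points. The choice of $(z,k,y^+,y^-)$ is among finitely many values and can be made $\mathscr F_t$-measurably.

With conditional probability at least $1/2$, we have $N_k(\tilde u,z)\leq R$, so $w$ has H\"older seminorm at most $2R$. Then $\pm w>0$ on $\bar B(y^\pm,\eta/2)$, which shows in particular that $y^+\neq y^-$. Also $|w|\leq8R$ on $B(0,2)$, since $w$ vanishes somewhere in this ball. Hence $\pm(w+\psi)>0$ on $\Lambda^\pm$. As $h=\psi_{k,z}$ vanishes on $D$, we get $f+h\in\mathcal L_n$.

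In fact $h$ vanishes on $\{x_j\leq t\}$, so the Gaussian variable $Y$ that represents a given value of $h$ is independent of $\mathscr F_t$. By the Cameron--Martin formula and the Cauchy--Schwarz inequality,
\[
\tfrac12\leq\mathrm E\big[1_{\{f\in\mathcal L_n\}}e^{Y-\|h\|^2_{\mathscr H}/2}\bigm|\mathscr F_t\big]\leq e^{C_0^2/2}\,\mathrm P\{f\in\mathcal L_n\mid\mathscr F_t\}^{1/2}.
\]
This proves \eqref{cond}.

\textbf{Step 3: conclusion.} The events $\{f\in\mathcal L_n\}$ decrease to an event in $\mathscr F_{t+}=\mathscr F_t$. By Step 1 and \eqref{cond}, its indicator is at least $c_0$ a.s.\ on $\mathcal A$. So it occurs a.s.\ on $\mathcal A$.
\end{proof}

\begin{prop}\label{T2}
Almost surely, every compact non-trivial contour $S$ satisfies \textbf{T2}.
\end{prop}

\begin{proof}
We may assume that Propositions \ref{bub} and \ref{link} hold for all rational balls $B$, all $j$, all $t\in\mathbb D$, and all $p,q$ in a countable dense subset of $D=B\cap\{x_j=t\}$. Let $W$ be a domain of $S$, and choose a rational ball $B\Subset\T$ with $\emptyset\neq B\cap S\subset W$.

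In a small cube in $B$ around a point of $S$, choose $x\in U$ and $y\in V$ such that $x'=(y_1,x_2,x_3)\notin S$. This is possible because $S$ is nowhere dense. The point $x'$ shares a coordinate with $x$ and another with $y$. So some disc $D=B\cap\{x_j=t\}$ meets both $U$ and $V$, and by openness we can take $t\in\mathbb D$.

By (F3) and (F2), $S\cap D$ contains a non-trivial continuum. By Proposition \ref{bub}(c), a point of this continuum is a common limit point of a positive and a negative component in $D$. By Proposition \ref{sides}(a), these components lie in $U_0$ and $V_0$. Proposition \ref{link} gives a link in $B$ with $\lambda\subset U$ and $\mu\subset V$.

Let $\Delta\subset B$ be the flat disc bounded by $\lambda$, and let $o$ be the point of $\Delta\cap\mu$. Let $\chi:\Sp^3\setminus\mu\to\Sp^1$ represent the linking number with $\mu$. On $\Delta\setminus\{o\}$, it is homotopic, up to orientation, to the radial projection from $o$. The compact set $S\cap\Delta$ separates $o$ from infinity in the plane of $\Delta$. By Borsuk's separation criterion, the radial projection is not null-homotopic on $S\cap\Delta$. Hence $\chi|_S$ has no continuous logarithm on $W$.
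\end{proof}

\section{Characterization of the Pontryagin sphere}\label{s4}

In this section, $(X,d)$ is a Peano continuum that satisfies \textbf{T1} and \textbf{T2}. We fix a generator of $\cH^2(X)$. For an open set $G$, the group $\cH^2_c(G)$ is then the direct sum of one copy of $\Z$ for each component. The map $\int:\cH^2_c(G)\to\cH^2(X)=\Z$ adds the coordinates.

\subsection{Technical lemmas}

\begin{lemma}\label{sep}
Let $C$ be a relatively closed subset of a domain $W$.
\begin{enumerate}
\item[(a)] If $C$ is finite or is a half-open arc, then $W\setminus C$ is a domain.
\item[(b)] Let $C$ be an open arc or a simple closed curve. Then $C$ is nowhere dense. If the map $\cH^1_c(W)\to\cH^1_c(C)$ is non-zero, then $W\setminus C$ is connected and $\delta=0$ in \eqref{les}. Otherwise, $W\setminus C$ has two components and $\delta$ maps a generator to $\pm(1,-1)$.
\end{enumerate}
\end{lemma}

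\begin{proof}
Open subsets of $C$ have $\cH^2_c=0$, so $C$ contains no domain. By \eqref{les}, $\delta$ identifies the cokernel of $\cH^1_c(W)\to\cH^1_c(C)$ with the kernel of $\int$ on $\cH^2_c(W\setminus C)$. This kernel is free, and its rank is the number of components minus one. Finally, $\cH^1_c(C)$ is $0$ in case (a) and $\Z$ in case (b).
\end{proof}

The next lemma is the only place where \textbf{T2} is used directly. A similar rerouting, around a one-sided curve, appears in \cite{BL}.

\begin{lemma}\label{join}
Let $W$ be a domain. Let $M_1,M_2\subset X\setminus W$ be disjoint compact sets with finitely many components, each of which contains a non-empty relatively open subset of $\partial W$. Then there are disjoint compact connected sets $T_j$, with $M_j\subset T_j\subset M_j\cup W$, such that $W\setminus(T_1\cup T_2)$ is a domain. If $M_j$ is empty, we take $T_j$ empty.
\end{lemma}

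\begin{proof}
We first find a simple closed curve $\gamma\subset W$ that does not separate $W$. Choose a domain $W_1\Subset W$ and a point $x\in W_1$. By Lemma \ref{sep}(a), $\partial W_1$ lies in a continuum $K\subset W\setminus\{x\}$. Let $W_2\subset W_1\setminus K$ be a domain, and let $\chi:X\to\Sp^1$ have no logarithm on $W_2$.

The covering $\{(y,\theta)\in W_2\times\R:e^{i\theta}=\chi(y)\}$ then contains an arc whose endpoints have the same projection. A minimal subarc with this property projects to a simple closed curve $\gamma$ on which $\chi$ has non-zero degree. By Lemma \ref{sep}(b), $X\setminus\gamma$ is connected. Suppose that $W\setminus\gamma$ had a component missing $K$. This component would accumulate on $\gamma$ and miss $\partial W_1$, so it would lie in $W_1$. It would then be open and closed in $X\setminus\gamma$, which is impossible. So $\gamma$ does not separate $W$, and some $\omega\in\cH^1_c(W)$ is non-zero on $\gamma$.

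The points of $\partial W$ that are accessible by an arc from $W$ are dense in $\partial W$. Take accessible points $p_1,p_2$ in two different components of the same $M_j$. Let $\alpha_1$ be an arc from $p_1$ through $W$, stopped when it first meets $\gamma$. Since $W\setminus\alpha_1$ is a domain, there is a similar arc $\alpha_2$ from $p_2$, disjoint from $\alpha_1$.

Going along $\gamma$ in either direction gives two open arcs $c,c'\subset W$ from $p_1$ to $p_2$. The values of $\omega$ on $c$ and $c'$ differ by $\pm\omega(\gamma)$. So one of them, say $\omega(c)$, is non-zero, and $W\setminus c$ is a domain. Replace $W$ by $W\setminus c$ and $M_j$ by $M_j\cup c$. The hypotheses still hold, with one component fewer, and we conclude by induction.
\end{proof}

Let $W$ be open, and let $\Phi:W\to\mathbb C$ be continuous with a compact zero set. Pull back the generator of $H^2(\mathbb C,\mathbb C\setminus\{0\})$ to $\cH^2_c(W)$ and apply $\int$. This defines the {\em degree} $\deg(\Phi,W)$. Equivalently,
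\[
\deg(\Phi,W)=\textstyle\int\delta[\Phi|_{\partial W_0}],
\]
where $W_0\Subset W$ is any open set containing the zeros and $\delta:\cH^1(\partial W_0)\to\cH^2_c(W_0)$. The degree is additive over disjoint open sets that cover the zeros, and it changes sign under complex conjugation. It is invariant under changes of $\Phi$ on a compact set, and under homotopies whose zeros stay in a compact set.

\begin{lemma}\label{zeros}
Let $W$ be a domain and let $\Phi$ be as above. Let $x_1,\dots,x_m$ be distinct points of $W$, $m\geq0$, and let $k_1,\dots,k_m$ be integers with sum $\deg(\Phi,W)$. Then $\Phi$ can be changed on a compact subset of $W$ so that its zeros are exactly the $x_i$, with local degrees $k_i$.
\end{lemma}

\begin{proof}
Choose disjoint domains $O_i\ni x_i$, and a domain $W_0\Subset W$ that contains their closures and the zeros. Set $Y=\bar W_0$, $Y'=Y\setminus\bigcup O_i$ and $\omega=[\Phi|_{\partial W_0}]$.

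By \textbf{T1}, the element $k=(k_i)$ of $\cH^2_c(\bigcup O_i)$ maps to $\delta\omega\in\cH^2_c(W_0)$, and hence to $0\in\cH^2(Y)$. So $k$ is the coboundary of some $\omega'\in\cH^1(Y')$. The class $\omega-\omega'|_{\partial W_0}$ has zero coboundary, so it extends to $Y$. Adding this extension to $\omega'$, we obtain a class on $Y'$ that extends $\omega$ and has coboundary $k$.

By (F4) and Borsuk's homotopy extension theorem, this class is represented by a map $Y'\to\mathbb C\setminus\{0\}$ that extends $\Phi|_{\partial W_0}$. Extend it over the $O_i$ by Tietze's theorem. The zeros now lie in the $O_i$, with degrees $k_i$.

Repeat this inside each $O_i$, with nested domains shrinking to $x_i$. The maps are eventually constant near each point other than the $x_i$, and their limit has no zeros there. Changing its modulus near $x_i$ makes it tend to $0$ at $x_i$.
\end{proof}

\begin{lemma}\label{collar}
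Let $W$ be a domain, let $Q\subset W$ be compact, and let $\Phi=g+ih$ be continuous without zeros on $W$. Then there is an open set $\Omega$, with $Q\subset\Omega\Subset W$, and a change of $\Phi$ on a compact subset of $\Omega$, still without zeros, after which the following holds. The set $\{g=0\}\cap\partial\Omega$ is covered by the interiors of two Peano continua, possibly empty, $T_1\subset\{h<0\}$ and $T_2\subset\{h>0\}$.
\end{lemma}

\begin{proof}
Choose domains with $Q\subset\Omega_0\Subset\Omega_1\Subset W$. Cover $\{g=0\}\cap\partial\Omega_1$ by the interiors of finitely many continua in $W$ that miss $\bar\Omega_0\cup\{h=0\}$, and let $M$ be their union. Let $\Omega$ be the component of $\Omega_1\setminus M$ that contains $\Omega_0$. Then
\[
\{g=0\}\cap\partial\Omega\subset\Omega_1\cap\partial\Omega\subset M.
\]
Let $M_j$ be the union of the components of $M$ that meet $\Omega_1\cap\partial\Omega$ and on which $(-1)^jh>0$. Each of these contains a non-empty relatively open subset of $\partial\Omega$. Lemma \ref{join}, applied in $\Omega$, gives sets $T_1,T_2$.

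Change $h$ on a compact subset of $\Omega$ so that $(-1)^jh>0$ on $T_j$. The zeros created in this way have total degree $0$, and they form a compact subset of the domain $\Omega\setminus(T_1\cup T_2)$. Remove them by Lemma \ref{zeros}. Finally, use (F1) to enlarge $T_j$ to a Peano continuum in $\{(-1)^jh>0\}$ that contains it in its interior.
\end{proof}

\subsection{Study of walls}

A {\em wall} in an open set $W$ is a relatively closed set $C\subset W$, together with a continuous sign function $s:W\setminus C\to\{-1,1\}$. Its {\em ends} are the points of the compact set $E(C)=\bar C\setminus C$.

Let $g\in C(W)$ have sign $s$ on $W\setminus C$; for instance, take $g=s\,d(\cdot,C)$. Let $E'$ be open and closed in $E(C)$. The {\em flux} through $E'$ is
\[
\fl(E')=\deg(g+i\psi,W),
\]
where $\psi\in C(X)$ is negative on $E'$ and positive on $E(C)\setminus E'$. Linear homotopies show that this does not depend on $g$ or $\psi$. Taking $\psi=d(\cdot,E')-r$ with small $r$, we see that the flux is additive and depends only on the wall near $E'$. Taking $\psi=-1$, we see that the total flux is zero. If $C$ is a locally finite disjoint union of relatively closed sets, then their fluxes add up to that of $C$. A {\em terminal} is an isolated end, with flux $\pm1$, at which $C$ is locally connected.

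Two walls $C,C'$ in $W$ are {\em equivalent} if their sign functions agree outside a relatively closed set $L\supset C\cup C'$ with $E(L)=E(C)=E(C')$. Equivalent walls have the same fluxes.

Finitely many disjoint, connected, relatively open parts of a wall are themselves walls, in disjoint and arbitrarily thin domains that miss the rest of the wall. Replacing these parts by equivalent walls produces a wall equivalent to the original one.

A {\em thickening} of a relatively closed set $A\subset W$ is the union of a family of Peano continua in $W$ with these properties: the family is locally finite in $W$; its diameters tend to $0$ if it is infinite; each member meets $A$; and the interiors cover $A$. By (F1), every neighborhood of $A$ contains a thickening. A thickening is relatively closed and locally connected, and it has the same ends as $A$. Its components are arcwise connected and form a locally finite family. If $A$ is connected, or is locally connected at an end, then so is the thickening.

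The central result of this section is that walls can be replaced by curves.

\begin{prop}\label{arcs}
Let $C$ be a non-empty connected wall in a domain $W$.
\begin{enumerate}
\item[(a)] Suppose that $E(C)$ is non-empty and consists of terminals. Pair those of flux $1$ with those of flux $-1$ in any way. Then $C$ is equivalent to a wall whose closure is a disjoint union of arcs joining the paired points.
\item[(b)] If $E(C)=\emptyset$, then $C$ is equivalent to a simple closed curve.
\end{enumerate}
\end{prop}

We shall deduce this from the next two lemmas.

\begin{lemma}\label{split}
Let $C$ be a non-empty connected wall in a domain $W$, and let $E(C)$ be the disjoint union of compact sets $E_1,E_2$. Let $k_1,\dots,k_m\in\{-1,1\}$ satisfy $\fl(E_1)+\sum k_i=0$. If $m=0$, assume that $E_1$ and $E_2$ are non-empty. Then $C$ is equivalent to a disjoint union $C_1\cup\Pi\cup C_2$, with $\Pi=\{x_1,\dots,x_m\}$, such that:
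\begin{enumerate}
\item[(i)] $C_j$ is connected and relatively open in this union, and $E(C_j)=E_j\cup\Pi$;
\item[(ii)] $x_i$ is a terminal of $C_1$ with flux $k_i$, and a terminal of $C_2$ with flux $-k_i$;
\item[(iii)] each terminal of $C$ in $E_j$ is a terminal of $C_j$, with the same flux.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{chain}
Let $C$ be a connected wall in a domain $W$, whose ends are two terminals $a,b$, and let $\epsilon>0$. Then $C$ is equivalent to a disjoint union $C_1\cup\{x_1\}\cup C_2\cup\dots\cup\{x_{r-1}\}\cup C_r$. Here, with $x_0=a$ and $x_r=b$, each $C_i$ is connected, relatively open and of diameter less than $\epsilon$, and its ends are the terminals $x_{i-1},x_i$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{split}]
\textbf{Step 1: the points $x_i$.} Let $g=s\,d(\cdot,C)$, and let $h\in C(X)$ satisfy $(-1)^jh>0$ on $E_j$. Then $\Phi=g+ih$ has degree $\fl(E_1)$ on $W$. By Lemma \ref{zeros}, we can change $\Phi$ on a compact set so that its zeros are $m$ points $x_i$, with local degrees $-k_i$. We keep the notation $\Phi=g+ih$ after each change. Let $Q\subset W$ be a compact set whose interior contains $\Pi$, the set where $\Phi$ was changed, and a point of $C$.

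The set $W^*=W\setminus\Pi$ is a domain. The sets $Z_j=\{g=0,\ (-1)^jh>0\}$ are disjoint and closed in $W^*$. They are walls in $\{(-1)^jh>0\}$, with the sign of $g$, and $Z_j$ coincides with $C$ near $E_j$.

We compute their fluxes at $x_i$. Let $\psi=d(\cdot,x_i)-r$, with $r$ small. On $B(x_i,2r)$, choose a continuous function $\tilde h$ equal to $-\psi$ on $Z_1\cup\{x_i\}$ and to $r$ on $Z_2$. The linear homotopy from $g+ih$ to $g+i\tilde h$ has its zeros in $\bar B(x_i,r)$. So $-k_i$ is the degree of $g-i\psi$ near $Z_1$, which means that $Z_1$ has flux $k_i$ at $x_i$. In the same way, $Z_2$ has flux $-k_i$.

\textbf{Step 2: joining the branches.} Choose $r_0$ such that the balls $\bar B(x_i,r_0)$ are disjoint and interior to $Q$. Apply Lemma \ref{collar} in $W^*$ to $Q\setminus\bigcup B(x_i,r_0)$. This gives $\Omega^0,T_1^0,T_2^0$, and does not affect the fluxes.

If $m\geq1$, we continue with stages $n=1,2,\dots$, using the points $x\in\Pi$ in cyclic order. At stage $n$, choose a domain $N_n\ni x$ in $B(x,r_0/2^n)$ that misses all earlier sets $\bar\Omega^l$ and $T^l_j$. Choose $r_n>0$ with $\bar B(x,r_n)\subset N_n$. Apply Lemma \ref{collar} in $N_n\setminus\{x\}$ to the set $\{d(\cdot,x)=r_n\}$, obtaining $\Omega^n,T_1^n,T_2^n$. These changes are locally finite in $W^*$, so they define a continuous $\Phi$ without zeros on $W^*$. They do not affect the fluxes at $x_i$, which can be computed at radius $r_0$.

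Let $Z_j'$ be the union of all the $T_j^n$ and of a thickening of $Z_j$ in $W^*$. We take the thickening inside $\{(-1)^jh>0\}$ and disjoint from every set $\partial\Omega^n\setminus\operatorname{int}T_j^n$. Then $Z_1'$ and $Z_2'$ are disjoint, locally connected and closed in $W^*$, and
\begin{equation}\label{gate}
Z_j'\cap\partial\Omega^n\subset T_j^n\qquad(n\geq0).
\end{equation}
Let $\Lambda_j$ be the component of $Z'_j$ containing $T_j^0$, or the empty set if $T^0_j$ is empty. We call the other components of $Z_1'$ and $Z_2'$ {\em strays}.

By \eqref{gate}, a stray misses $\partial\Omega^0$. So it lies in $\Omega^0$, or in some $B(x_i,r_0)$, or outside $Q\cup\bar\Omega^0$. In the last case, its intersection with $C$ would be a non-empty, proper, open and closed subset of $C$, which is impossible. Hence all strays lie in $Q\cup\bar\Omega^0$. Each has at most one end, and therefore has zero flux. It follows that $\Lambda_j$ is non-empty, has ends $E_j\cup\Pi$, and has the required fluxes. It is also locally connected at the terminals of $C$ in $E_j$.

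Let $x\in\Pi$ be the point used at stage $n$. Consider a path in $Z_j'$ that starts in $B(x,r_n)\setminus\bar\Omega^n$ and leaves $N_n$. It meets $\partial\Omega^n$ before it leaves $B(x,r_n)$. By \eqref{gate}, it therefore meets the continuum $T_j^n\subset N_n$. This shows that $\Lambda_j$ contains $T_j^n$ and is locally connected at $x$. It also shows that no stray accumulates at $x$. So every stray is compact.

\textbf{Step 3: absorbing the strays.} List the strays as $K_1,K_2,\dots$. Each neighborhood of $\Pi$ contains all but finitely many of them. Choose paths $\gamma_n\subset W^*$ from $K_n$ to $\Lambda_1\cup\Lambda_2$ with this same property. This is possible because small punctured domains around $x_i$ are connected and meet $\Lambda_1$.

Let $G_n$ be the union of $\gamma_n$ and the strays that it meets. The $G_n$ are compact and locally finite in $W^*$, so each meets only finitely many others. We can therefore divide the indices into finite layers $L_1,L_2,\dots$ such that $G_n$ meets $G_{n'}$ only if $n$ and $n'$ are in equal or consecutive layers.

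Start with $C_j=\Lambda_j$. Treat the indices one at a time, first those of the even layers and then those of the odd layers. If $K_n$ is not yet in $C_1\cup C_2$, follow $\gamma_n$ from $K_n$ until it first meets one of the current sets $C_j$. Add to that $C_j$ this part of $\gamma_n$, together with all unabsorbed strays that it meets.

The sets $C_1,C_2$ remain disjoint, connected and closed in $W^*$. A set added for an index in $L_l$ is connected to $\Lambda_j$ through sets added for indices in $L_{l-1}\cup L_l\cup L_{l+1}$. These sets converge to $\Pi$ as $l\to\infty$, so $C_j$ is still locally connected at the points of $\Pi$. The strays contribute no flux, and nothing has been added near $E_j$.

All zeros of $g$ in $W^*$ now lie in $C_1\cup C_2$. With the sign of $g$, the set $C_1\cup\Pi\cup C_2$ is a wall that satisfies (i)--(iii). It is equivalent to $C$, because $g$ was changed only on $Q\cup\bar\Omega^0$.
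\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
A {\em network} is a connected wall equivalent to $C$, together with a finite subset $\Pi$ whose complement in the wall has finitely many components, called {\em blocks}. We require that all ends of blocks are terminals, that $a$ and $b$ are each an end of exactly one block, and that each point of $\Pi$ is an end of exactly two blocks, with opposite fluxes. The wall $C$ itself is a network.

\textbf{Step 1: small blocks.} Fix $y\in X$ and $r>0$, and set $h=d(\cdot,y)$. We subdivide a block $D$, inside an arbitrarily thin neighborhood of $D$, so that each new block lies in $\{h<2r\}$ or in $\{h>r\}$.

Choose $r<r_1<r_*<r_2<2r$ such that $h\notin[r_1,r_2]$ at the ends of $D$. If $D$ misses $\{h=r_*\}$, there is nothing to do. Otherwise, replace $D$ by a thickening. By compactness, only finitely many components $D^l$ of $D\cap\{r_1<h<r_2\}$ meet $\{h=r_*\}$. The ends of $D^l$ form two compact sets $E_j^l\subset D\cap\{h=r_j\}$, $j=1,2$.

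Apply Lemma \ref{split} to each $D^l$, with $m=|\fl(E_1^l)|+2$, in disjoint domains inside $\{r_1<h<r_2\}$. This replaces $D^l$ by $C_1^l\cup\Pi^l\cup C_2^l$, a connected set with the same ends. So the whole wall remains connected.

With the sets $\Pi^l$ removed, the modified block is the disjoint union of the two relatively closed sets
\[
K_1=\bigcup_lC_1^l\cup\Big(\{h<r_*\}\cap D\setminus\bigcup_lD^l\Big),\qquad K_2=\bigcup_lC_2^l\cup\Big(\{h>r_*\}\cap D\setminus\bigcup_lD^l\Big).
\]
They lie in $\{h<2r\}$ and $\{h>r\}$ respectively. From a point of $D\setminus\bigcup D^l$, follow a path in $D$ until it first meets $\bigcup\bar D^l$. This shows that each component of $K_j$ contains some $C_j^l$, so there are finitely many new blocks. Since $D$ is locally connected at its ends, each of these is a terminal of exactly one new block. We again have a network.

Do this for all blocks, and successively for all $y$ in a finite $r$-net of $X$. Choose the neighborhoods thin enough to preserve the inclusions already obtained. The blocks then have diameter at most $4r$. We take $4r<\epsilon$.

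\textbf{Step 2: ordering the blocks.} Consider the multigraph whose vertices are the blocks and whose edges are the points of $\Pi$. Direct each edge from the block where its flux is $1$ to the block where it is $-1$, and add half-edges for $a$ and $b$. This graph is connected. Each vertex has equal in-degree and out-degree, since its total flux is zero. By Euler's theorem, there is a directed trail between $a$ and $b$ that uses each edge once.

Each passage of the trail through a block pairs two terminals of opposite flux. By repeated use of Lemma \ref{split} with $m=0$, in thin neighborhoods, we split each block into connected walls, one for each pair. Taken in the order of the trail, these are the required sets $C_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arcs}]
In case (a), use Lemma \ref{split} repeatedly with $m=0$. In case (b), use it once with $m=2$. This reduces both cases to that of a connected wall whose ends are two terminals $a,b$.

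Apply Lemma \ref{chain}. Choose domains $W_i\supset C_i$ of diameter less than $\epsilon$, containing none of the points $x_l$, such that
\[
\bar W_i\subset W\cup\{x_{i-1},x_i\},\qquad\bar W_i\cap\bar W_l=\bar C_i\cap\bar C_l\quad(l\neq i).
\]
For this, take the union of small domains around the points $y\in C_i$, each of diameter less than a third of the distance from $y$ to $(X\setminus W)\cup\bigcup_{l\neq i}\bar C_l$.

Repeat the construction for each wall $C_i$ in $W_i$, and so on. Let $\epsilon\to0$, and take it small enough that each wall is divided into at least two. In each generation, the closures of the domains form a chain: consecutive members meet in one point, and other members are disjoint. The unions of these chains decrease to a compact set $\Gamma\subset W\cup\{a,b\}$.

Subdivide $[0,1]$ according to the same pattern, using equal subintervals. Sending each nested sequence of intervals to the intersection of the corresponding closures defines a continuous map from $[0,1]$ onto $\Gamma$. It is injective, because distinct parameters eventually lie in non-adjacent intervals. So $\Gamma$ is an arc from $a$ to $b$.

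Outside the chain of a given generation, the sign function is never changed again. The limiting sign function is therefore continuous on $W\setminus\Gamma$, and it makes $\Gamma\setminus\{a,b\}$ a wall equivalent to $C$.
\end{proof}

\subsection{Proof of Theorem \ref{char}}

A {\em piece} is the closure $D$ of a domain $O$ such that $O=\operatorname{int}D$ and $\partial D$ is a finite, possibly empty, disjoint union of simple closed curves. In particular, $X$ is a piece.

\begin{lemma}\label{two}
Let $M\subset X$ be a finite disjoint union of simple closed curves, and let $G$ be a union of components of $X\setminus M$. Call $x\in M$ {\em two-sided} if it is in the closures of both $G$ and $X\setminus(G\cup M)$. On each curve of $M$, either all points are two-sided or none is.

Suppose that all points of $M$ are two-sided. Then $G$ is locally connected at each of them, and the closures of its components are finitely many disjoint pieces. Moreover, for each curve $\gamma$ of $M$, the map $\cH^1(\gamma)\xrightarrow{\delta}\cH^2_c(G)\xrightarrow{\int}\Z$ is an isomorphism.
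\end{lemma}

\begin{proof}
Each $x\in\gamma$ lies in arbitrarily small domains $N$ such that $I=N\cap M$ is an open arc. By naturality, the map in the statement coincides with $\cH^1_c(I)\to\cH^2_c(N\cap G)\to\Z$. By Lemma \ref{sep}(b), this is an isomorphism if $N\setminus I$ has two components and exactly one of them lies in $G$. Otherwise it is zero. So the first alternative holds for all such $N$ along $\gamma$, or for none. It holds exactly when the points of $\gamma$ are two-sided.

In that case $N\cap G$ is connected. So exactly one component of $G$ accumulates on $\gamma$, and it does so at every point of $\gamma$. The remaining assertions follow.
\end{proof}

Apply this lemma to the interior $O$ of a piece $D$. We orient each curve of $\partial D$ so that its positive generator is mapped to $1$. The orientation along an arc depends only on the side on which the piece lies. By Lemma \ref{sep}(b), the two sides give opposite orientations. If $\Phi\in C(D,\mathbb C)$ has no zeros on $\partial D$, then
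\begin{equation}\label{stokes}
\deg(\Phi,O)=\text{the winding number of $\Phi$ along }\partial D.
\end{equation}

A {\em cut} of $D$ consists of a set $\Gamma$ and a function $s$. The set $\Gamma\subset D$ is a finite disjoint union of arcs and simple closed curves, and it meets $\partial D$ exactly at the endpoints of the arcs. The function $s:D\setminus\Gamma\to\{-1,1\}$ is continuous, and it changes sign along $\partial D$ at each endpoint.

Lemma \ref{two} applies to $G=O\cap\{s=\pm1\}$ and $M=\Gamma\cup(\partial D\cap\{s=\pm1\})$. The curves of $M$ that meet $\partial D$ are two-sided. If a closed curve of $\Gamma$ is not two-sided, then $s$ is constant near it, and we always erase such curves. A cut therefore divides $D$ into finitely many positive and negative pieces, and pieces of the same sign are disjoint. A cut with one piece of each sign is a {\em bisection}.

Every cut is obtained by successive bisections. Indeed, each component of $\Gamma$ lies in exactly two pieces, and the resulting adjacency graph is connected. If there are at least two pieces, choose one whose removal leaves the graph connected. The components of $\Gamma$ in this piece bisect $D$. The other components form a cut of the second half, with one piece fewer.

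\begin{lemma}\label{cut}
Let $D$ be a piece with interior $O$, and let $g\in C(D)$. Suppose that the set $E$ of zeros of $g$ on $\partial D$ is finite, and that $g$ changes sign along $\partial D$ at each of them. Let $N$ be a relatively open neighborhood of $\{g=0\}$ in $D$. Then there is a cut with $\Gamma\subset N$ and $\Gamma\cap\partial D=E$, whose sign function is the sign of $g$ on $(\partial D\setminus E)\cup(D\setminus N)$. If $N\cap O$ is connected, we can also require the following.
\begin{enumerate}
\item[(a)] If $E\neq\emptyset$, then $\Gamma$ has only arcs. They realize any given pairing of the zeros where $g$ passes from $-$ to $+$ along $\partial D$ with those where it passes from $+$ to $-$.
\item[(b)] If $E=\emptyset$, then $\Gamma$ has at most one component.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $O$ is locally connected at every point of $D$. By compactness, only finitely many components $W$ of $N\cap O$ meet $\{g=0\}$. In each of them, $Z=W\cap\{g=0\}$ is a wall with ends in $E$. Each $e\in E$ is an end of exactly one of these walls. By \eqref{stokes}, its flux is $1$ if $g$ passes from $-$ to $+$ at $e$, and $-1$ otherwise.

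We enlarge $Z$ to a connected wall whose ends are terminals. For each end $e$, choose small radii $r_n\downarrow0$ and decreasing domains $W_n$, with diameters tending to $0$, such that $W\cap\bar B(e,r_n)\subset W_n\subset W$. Choose continua $K_n\subset W_n$ that contain $Z\cap\{r_{n+1}\leq d(\cdot,e)\leq r_n\}$ and satisfy $K_n\cap K_{n+1}\neq\emptyset$. Add one continuum in $W$ that contains the rest of $Z$ and meets each $K_1$. Now apply Proposition \ref{arcs} in each $W$.
\end{proof}

Let $X'$ be a second Peano continuum that satisfies \textbf{T1} and \textbf{T2}.

\begin{lemma}\label{copy}
Let $D\subset X$ and $D'\subset X'$ be pieces, and let $\varphi:\partial D\to\partial D'$ be an orientation-preserving homeomorphism. Let $\Gamma$ bisect $D$ into $D_+$ and $D_-$. Then there is a bisection $\Gamma'$ of $D'$ into $D'_+$ and $D'_-$, and $\varphi$ extends to a homeomorphism $\partial D\cup\Gamma\to\partial D'\cup\Gamma'$ that maps $\partial D_\pm$ onto $\partial D'_\pm$ and preserves orientations.
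\end{lemma}

\begin{proof}
Use $\varphi$ to transport to $\partial D'$ the signs, the set $E$ of endpoints, and the pairing given by the arcs of $\Gamma$. Each arc is part of the oriented boundary of $D_+$. So this pairing is of the kind allowed in Lemma \ref{cut}(a).

\textbf{Case 1}: $E\neq\emptyset$. Choose a compact arc in each component of $\partial D'\setminus E$. Apply Lemma \ref{join} in the interior of $D'$ to join the positive arcs by a continuum $T_+$ and the negative arcs by a continuum $T_-$. Choose $g$ with the transported signs on $\partial D'$ and with $\pm g>0$ on $T_\pm$. Apply Lemma \ref{cut}(a) with $N=D'\setminus(T_+\cup T_-)$. The cut has only arcs, so each of its pieces contains a component of $\partial D'\setminus E$, and therefore contains $T_+$ or $T_-$. Hence it is a bisection.

\textbf{Case 2}: $E=\emptyset$. Then $\Gamma$ has at least one closed curve. Choose interior points $p_\pm$ of $D'$, and choose $g$ with the transported signs and with $\pm g(p_\pm)>0$. Apply Lemma \ref{cut}(b) with $N=D'\setminus\{p_+,p_-\}$. By Lemma \ref{sep}(b), this gives a bisection along one closed curve.

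In both cases, it remains to increase the number of closed curves of $\Gamma'$ until it equals that of $\Gamma$. Take points $a<b<c<e$ on a subarc of $\Gamma'$ interior to $D'$. Give $\partial D'_+$ the sign $-$ on $]a,b[\,\cup\,]c,e[$ and the sign $+$ outside $[a,b]\cup[c,e]$. The construction of Case 1 bisects $D'_+$ along an arc from $a$ to $e$ and an arc from $b$ to $c$. Add the negative half to $D'_-$, and erase $]a,b[$ and $]c,e[$. The result is a bisection of $D'$ with the same pairing. It has one more closed curve, made of $[b,c]$ and the second arc.

Once the numbers agree, extend $\varphi$ over the arcs by any homeomorphisms that respect the endpoints. Extend it over the closed curves so as to preserve the orientations of $\partial D_+$ and $\partial D'_+$. The opposite orientations, which are those of $\partial D_-$ and $\partial D'_-$, are then preserved too. The other boundary curves of $D_\pm$ and $D'_\pm$ inherit their orientations from $\partial D$ and $\partial D'$.
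\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
We first show that $X$ and $X'$ are homeomorphic. A {\em matching} consists of finite covers $(D_i)$ of $X$ and $(D_i')$ of $X'$ by pieces with disjoint interiors, and of a homeomorphism $\bigcup\partial D_i\to\bigcup\partial D'_i$ that maps each $\partial D_i$ onto $\partial D_i'$ and preserves orientations. Distinct pieces meet only along their boundaries. So $D_i$ meets $D_l$ if and only if $D'_i$ meets $D_l'$. The covers $\{X\}$ and $\{X'\}$ form a matching. By Lemma \ref{copy}, any cut of a piece, in either space, can be completed to a finer matching.

Let $y\in X$ and $r>0$. On a piece $D$, approximate $d(\cdot,y)-3r/2$ to within $r/4$ by a function $g$ as in Lemma \ref{cut}. Apply that lemma with $N=D\cap\{r<d(\cdot,y)<2r\}$. Each new piece lies in $\{d(\cdot,y)\geq r\}$ or in $\{d(\cdot,y)\leq2r\}$. Doing this for all pieces, and for all $y$ in a finite $r/2$-net, makes the mesh at most $4r$.

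Alternating between $X$ and $X'$, we obtain a sequence of matchings, each refining the previous one, whose meshes tend to $0$ in both spaces. Given $x\in X$, choose a nested sequence of pieces that contain $x$. Let $\Theta(x)$ be the point common to the corresponding pieces of $X'$. In any given generation, pieces containing sufficiently close points meet. So $\Theta$ is well defined and continuous. Exchanging $X$ and $X'$ gives its inverse.

It remains to check that $\PS$ is a Peano continuum that satisfies \textbf{T1} and \textbf{T2}. The projections $\pi_n:\PS\to\Sigma_n$ have connected fibers, whose diameters tend to $0$ uniformly. So the sets $\pi_n^{-1}(O)$, where $O$ is a domain of $\Sigma_n$, are domains that form a basis. Every domain of $\PS$ is an increasing union of such sets. Each $\pi_n^{-1}(O)$ is an inverse limit of connected oriented surfaces under proper maps of degree one. Condition \textbf{T1} follows from the continuity of $\cH_c^*$.

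Finally, every domain contains the preimage, under some $\pi_n$, of a one-holed torus in $\Sigma_n$. Choose $\chi:\Sigma_n\to\Sp^1$ with no logarithm on this torus. A logarithm of $\chi\circ\pi_n$ on the preimage would be constant on fibers, and would descend to a logarithm of $\chi$. This proves \textbf{T2}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{thfbm}}\label{s5}

\subsection{Proof of Theorem \ref{main}}

Statement (a) follows from Propositions \ref{sides}(c) and \ref{T2} and Theorem \ref{char}.

For (b), consider concentric rational balls $B\Subset B'\Subset\T$. For each such pair, fix $\psi\in C_c^\infty(\T)$ equal to $0$ on $\bar B$ and to $1$ on $\partial B'$. By the Cameron--Martin theorem, statement (a) and the results of Section \ref{s3} hold a.s.\ for all the fields $f+n\psi$, $n\in\mathbb N$.

Let $z$ be a point of a non-trivial contour $S$. Choose $B\ni z$ with $S\not\subset\bar B$, and choose $n$ such that $f+n\psi>0$ on $\partial B'$. By (F2), each point of $S\cap B$ lies in a continuum in $S\cap\bar B$ that reaches $\partial B$. So the points of $S$ near $z$ lie in compact contours of $f+n\psi$ whose diameters are bounded below. These contours are disjoint and finite in number. Hence the points of $S$ close enough to $z$ lie in the contour $S'$ of $f+n\psi$ that contains $z$.

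Conversely, $S'$ is locally connected. So its points near $z$ are connected to $z$ within $S'\cap B\subset\{f=0\}$, and they belong to $S$. Thus $S$ coincides near $z$ with $S'$, which is homeomorphic to $\PS$. \qed

\subsection{Proof of Theorem \ref{thfbm}}

The scaling $u\mapsto2^{-H}u(2\,\cdot)$ preserves the law of $u$. It is mixing, because $u$ is Gaussian and $2^{-nH}\mathrm E[u(x)u(2^ny)]\to0$. By \textbf{P2} and the Cameron--Martin theorem, each of the two events $\{\pm u>1$ on the unit sphere$\}$ has positive probability. By the ergodic theorem, a.s., for each sign there are arbitrarily large and arbitrarily small $r$ such that $\pm u>r^H$ on $\{|x|=r\}$.

Hence all contours are bounded, and if $\ell=0$, the contour of the origin is a single point. The non-trivial contours are therefore compact contours in $\T=\R^3\setminus\{0\}$, and Theorem \ref{main}(a) applies. There are at most countably many, since each is determined by two bubbles. There are infinitely many, since by (F3) a large sphere on which $u>\ell$ is separated from a large sphere on which $u<\ell$ by a non-trivial contour. \qed

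\appendix
\section{Appendix}

Recall that $N_k(w,z)$ is the $\beta$-H\"older seminorm on $B(0,2)$ of $y\mapsto2^kw(z+A_ky)$. We consider it only when $z+A_k\bar B(0,2)\subset\T$.

\begin{lemma}\label{A1}
Let $v$ be a centered Gaussian field on $\T$ that satisfies \textbf{P1}. Then $v$ has a locally $\beta$-H\"older continuous version. There are $c,C>0$, independent of $k$, $n$ and $z$, such that $\mathrm E[N_k(v,z)^2]\leq C$ and
\[
\mathrm P\Big\{\sum_{k=n+1}^{2n}N_k(v,z)^2>\lambda n\Big\}\leq e^{-c\lambda n}\qquad(\lambda\geq C).
\]
\end{lemma}

\begin{proof}
For $m\in\Z$, let $R_m=\{2^{m-1}<\rho\leq2^m\}$, so that $F(R_m)\leq C4^{-m}$. On $R_m$, we have $|A_k\xi|\leq C\max_j2^{(m-k)/H_j}$. Use $|e^{i\theta}-1|\leq|\theta|$ if $m\leq k$, and $|e^{i\theta}-1|\leq2|\theta|^\beta$ if $m>k$. For $\xi\in R_m$ and $y,y'\in B(0,2)$, this gives
\begin{equation}\label{shell}
2^k\big|e^{i\xi\cdot A_ky}-e^{i\xi\cdot A_ky'}\big|\leq C\,2^m\,2^{-\kappa|m-k|}\,|y-y'|^\beta,
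\end{equation}
where $\kappa=\min_j\min(1/H_j-1,\ 1-\beta/H_j)>0$.

Square \eqref{shell}, integrate over $R_m$ and sum over $m$. By \textbf{P1}, the increments of $2^kv(z+A_k\cdot)$ have variance at most $C|y-y'|^{2\beta}$. The same holds with a slightly larger exponent in place of $\beta$. Kolmogorov's theorem now gives the H\"older continuous version and the moment bound.

Let $h$ be in the unit ball of the Cameron--Martin space of $v$. By \textbf{P1} and the Riesz representation theorem, there is $G$ in the unit ball of $L^2(F;\mathbb C)$ such that
\[
h(x)-h(x')=\operatorname{Re}\int\big(e^{i\xi\cdot x}-e^{i\xi\cdot x'}\big)G(\xi)F(d\xi).
\]
By \eqref{shell} and the Cauchy--Schwarz inequality,
\[
N_k(h,z)\leq C\sum_m2^{-\kappa|m-k|}\|G1_{R_m}\|_{L^2(F)}.
\]
Young's inequality gives $\sum_kN_k(h,z)^2\leq\sigma^2$ for a constant $\sigma$.

The seminorm $\|v\|=(\sum_{n<k\leq2n}N_k(v,z)^2)^{1/2}$ is thus bounded by $\sigma$ on the Cameron--Martin unit ball, and $\mathrm E\|v\|\leq C\sqrt n$. The Gaussian concentration inequality $\mathrm P\{\|v\|>\mathrm E\|v\|+r\}\leq e^{-r^2/(2\sigma^2)}$ (see \cite{Bog}) completes the proof.
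\end{proof}

\begin{lemma}\label{A2}
The fields in Remark \ref{examples}(a) satisfy \textbf{P1} and \textbf{P2}.
\end{lemma}

\begin{proof}
Recall that $\psi\in\mathscr H$ with $\|\psi\|_{\mathscr H}\leq K$ if and only if $|\sum c_m\psi(x^m)|^2\leq K^2\operatorname{Var}(\sum c_mu(x^m))$ for all finite linear combinations.

(i) Take $H_j=H$. Then \textbf{P1} holds with equality for $F(d\xi)=c|\xi|^{-2H-3}d\xi$. A function $\psi\in C_c^\infty(\T)$ vanishes at $0$, so $\psi(x)=(2\pi)^{-3}\int(e^{i\xi\cdot x}-1)\hat\psi(\xi)d\xi$. The Cauchy--Schwarz inequality gives
\[
\|\psi\|^2_{\mathscr H}\leq C\int|\hat\psi(\xi)|^2|\xi|^{2H+3}d\xi.
\]
For $\psi=\phi_{k,z}$, this integral does not depend on $k$ or $z$.

(ii) The same argument applies with $1+|\xi|$ in place of $|\xi|$. The integral is then bounded uniformly in $k\geq0$ and $z$.

(iii) Take $H_2=H_3=1-\gamma/2$ and $H_1=H_2/2$. We have
\[
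\operatorname{Var}\Big(\sum c_mu(t_m,x^m)\Big)=c\int_0^\infty dr\int_{\R^2}\Big|\sum c_m1_{\{r<t_m\}}e^{-(t_m-r)|\xi|^2+i\xi\cdot x^m}\Big|^2|\xi|^{\gamma-2}d\xi.
\]
Extend the integral to $r\in\R$ and apply Plancherel's theorem. This gives the inequality in \textbf{P1} with
\[
F(d\tau,d\xi)=c'\,\frac{|\xi|^{\gamma-2}}{\tau^2+|\xi|^4}\,d\tau\,d\xi.
\]
Since $0<\gamma<2$, the number $F\{\rho>1\}$ is finite. By scaling, $F\{\rho>\lambda\}=\lambda^{-2}F\{\rho>1\}$.

A function $\psi\in C_c^\infty(\T)$ solves the heat equation with source $(\partial_t-\Delta)\psi$ and zero initial value. So by the Cauchy--Schwarz inequality,
\[
\|\psi\|^2_{\mathscr H}\leq C\int dt\int_{\R^2}\big|(\partial_t+|\xi|^2)\hat\psi(t,\xi)\big|^2|\xi|^{2-\gamma}d\xi,
\]
where $\hat\psi$ is the spatial Fourier transform. For $\psi=\phi_{k,z}$, the right-hand side does not depend on $k$ or $z$.
\end{proof}

\end{document}
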